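\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{An irrational $p$-adic zeta value\\ of weight at most $(1/2+o(1))p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, Lupu and Sprang proved that, for every prime $p\ge5$, the $p$-adic zeta value $\zeta_p(i)$ is irrational for some odd $i$ with $3\le i\le p+p/\log p+5$. We asymptotically halve this range by showing that one can take $i\le p/2+O(p/(\log p)^{1/8})$. A second argument gives the explicit bound $i\le p-p/\log p+2$ for all primes $p\ge5$.
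\end{abstract}

\section{Introduction}

The arithmetic of the Riemann zeta values $\zeta(3),\zeta(5),\zeta(7),\ldots$ is understood only in part. Ap\'ery \cite{Ape1979} proved that $\zeta(3)$ is irrational, Ball and Rivoal \cite{BR2001} that infinitely many of these numbers are, and Zudilin \cite{Zud2001} that an irrational one occurs among $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$. In September 2026, Fauzan \cite{Fau2026+} posted a proof of the irrationality of $\zeta(5)$ based on Hankel determinants. See \cite{Zud2017,Bro2026+} for earlier work with such determinants and \cite{FLSZ2026+} for a further application.

For a prime $p$ and an integer $i\ge2$, the $p$-adic counterpart of $\zeta(i)$ is
\begin{equation}\label{def_zeta}
\zeta_p(i)=\lim_{\substack{k\to i\ \text{$p$-adically}\\ k\in\Z_{<0},\ k\equiv i \ (\mathrm{mod}\ p-1)}}\zeta(k)\in\Q_p.
\end{equation}
It vanishes when $i$ is even. Calegari \cite{Cal2005} showed that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational. The irrationality of $\zeta_2(5)$ is due to Calegari, Dimitrov and Tang \cite{CDT2025+}, with an independent proof by Lai, Sprang and Zudilin \cite{LSZ2025+}. For fixed $p$, lower bounds for the number of irrational values of large weight are given in \cite{Spr2020,LS2023+}. For recent results on $p$-adic Hurwitz zeta values, see \cite{KP2026+}.

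We ask how early the first irrational value must appear, as a function of $p$. The best bound that we know of in the literature is the following one \cite{LLS2025+}.

\begin{theorem*}[Lai--Lupu--Sprang, 2025]
If $p\ge5$ is prime, then $\zeta_p(i)\notin\Q$ for some odd $i$ with $3\le i\le c_p$. Here $c_p$ is explicit and $c_p=p+(\gamma+o(1))p/\log p$, where $\gamma$ is Euler's constant.
\end{theorem*}

Our main result replaces the leading term $p$ by $p/2$.

\begin{theorem}\label{main_thm}
There is an absolute constant $C$ such that, for every prime $p\ge5$, the number $\zeta_p(i)$ is irrational for some odd integer $i$ with
\[
3\le i\le \frac p2+\frac{Cp}{(\log p)^{1/8}}.
\]
\end{theorem}

Theorem \ref{main_thm} is a statement about large primes. We complement it with an explicit result.

\begin{theorem}\label{explicit_thm}
Let $p\ge5$ be a prime and let $\tau$ be an integer with $2\le\tau\le p/2$ such that
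\begin{equation}\label{condition}
\sum_{j=1}^{\tau}(\tau+1-j)\left(\frac pj+\frac j{p-j}\right)<2\tau^2\,\frac{p\log p}{p-1}.
\end{equation}
Then at least one of $\zeta_p(3),\zeta_p(5),\ldots,\zeta_p(2\tau-1)$ is irrational.
\end{theorem}

Table \ref{table} compares Theorem \ref{explicit_thm} with \cite{LLS2025+}. Our aim is uniformity in $p$. We have not optimized the argument for individual small primes and claim no priority for them.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$&$\tau$&left side of \eqref{condition}&right side of \eqref{condition}&$2\tau-1$&bound in \cite{LLS2025+}\\ \hline
5&2&13.7&16.1&3&13\\
7&3&32.4&40.9&5&13\\
11&4&73.0&84.4&7&17\\
13&4&85.3&88.9&7&19\\
17&5&150.4&150.5&9&23\\
19&6&215.5&223.8&11&27\\
101&36&12067.6&12082.0&71&119\\ \hline
\end{tabular}
\caption{admissible values of $\tau$ (both sides rounded to one decimal)}
\label{table}
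\end{table}

\begin{corollary}\label{cor}
For every prime $p\ge5$, the number $\zeta_p(i)$ is irrational for some odd integer $i$ with $3\le i\le p-p/\log p+2$.
\end{corollary}

One expects $\zeta_p(3)$ to be irrational for every $p$. We do not prove this, nor do we reach a bound $o(p)$.

Here is the idea behind Theorem \ref{main_thm}. If $\zeta_p(3),\ldots,\zeta_p(s)$ are rational, then the Taylor expansion of Morita's gamma function $\Gamma_p$ at each point of $p\Z$ is rational up to order $s$, apart from a constant factor and a fixed exponential factor. In an interpolation argument each such point contributes a $p$-adic gain of about $p^{s}$, against denominators of about $p^{p}$. This leads to $s\approx p$. The points of $p/2+p\Z$ would double the gain without enlarging the denominators. However, the duplication formula brings the irrational number $\log_p2$ into the expansions at these points. We cancel it by means of a second variable, in which our auxiliary function is an exponential polynomial, and we extrapolate as in Baker's method \cite[Ch.~2]{Bak1975}. The binomial polynomials of Fel'dman and Matveev \cite{Mat1993} make the cost of the second variable negligible. The zero estimate that we need is proved by reduction modulo a large prime.

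Siegel's lemma, together with a saving in denominators similar to that of Lemma \ref{lem_height}, was applied to the classical odd zeta values by Fischler \cite{Fis2021+}. The proof of Theorem \ref{explicit_thm} estimates a Hankel determinant prime by prime, in the spirit of \cite{Fau2026+}, and obtains its non-vanishing by the argument of Kronecker's rationality criterion.

The paper is organized as follows. Section \ref{sec_prelim} collects the tools. The auxiliary functions and the associated linear forms are introduced in \S\ref{sec_aux} and \S\ref{sec_forms}, and they are estimated in \S\ref{sec_arith} and \S\ref{sec_padic}. The zero estimate occupies \S\ref{sec_zero}, and Theorem \ref{main_thm} is deduced in \S\ref{sec_proof}. Theorem \ref{explicit_thm} and Corollary \ref{cor} are proved in \S\ref{sec_explicit}.

\section{Preliminaries}\label{sec_prelim}

Throughout, $p\ge5$ is a prime and $\log_p$ is the $p$-adic logarithm. We write $d_N=\operatorname{lcm}(1,\ldots,N)$ and $(y)_n=y(y+1)\cdots(y+n-1)$, and $[z^i]f$ is the coefficient of $z^i$ in $f$. For a power series $f=\sum f_it^i$ over $\Q_p$ converging on $|t|_p\le\rho$, we put $\|f\|_\rho=\max_i|f_i|_p\rho^i$.

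\subsection{Morita's gamma function}

We use the following facts from \cite[Ch.~7, \S1]{Rob2000}. The continuous function $\Gamma_p\colon\Z_p\to\Z_p^\times$ satisfies $\Gamma_p(0)=1$ and
\begin{equation}\label{gamma_feq}
\Gamma_p(x+1)=\begin{cases}-x\Gamma_p(x),&x\in\Z_p^\times,\\-\Gamma_p(x),&x\in p\Z_p.\end{cases}
\end{equation}
With $\lambda_0=\Gamma_p'(0)\in\Z_p$, we have
\begin{equation}\label{log_gamma}
\log_p\Gamma_p(x)=\lambda_0x-\sum_{i\ge3\text{ odd}}\frac{\zeta_p(i)}{i}x^i\qquad(x\in p\Z_p).
\end{equation}
In \cite{Rob2000} the coefficients are expressed through the Volkenborn integrals $\int_{\Z_p^\times}t^{1-i}\,\mathrm dt=(i-1)\zeta_p(i)$. By \eqref{def_zeta}, this number is a limit of Bernoulli numbers $B_n$ with $n\equiv1-i\pmod{p-1}$. The von Staudt--Clausen theorem therefore gives
\begin{equation}\label{zeta_val}
v_p\big((i-1)\zeta_p(i)\big)\ge-1\quad\text{for all }i\ge3,\qquad \zeta_p(i)\in\Z_p\quad\text{for }3\le i<p.
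\end{equation}

Put
\[
G(t)=\Gamma_p(pt/2),\qquad R=p^{1-4/p},\qquad\kappa=2^{p-1},\qquad\beta=p\lambda_0/2,
\]
\[
U_0(z)=\exp\bigg(-\sum_{i\ge3\text{ odd}}\frac{\zeta_p(i)}i\Big(\frac{pz}2\Big)^i\bigg),\qquad U_1(z)=\frac{U_0(2z)}{U_0(z)}.
\]
For an integer $m\ge0$, let $\delta_m\in\{0,1\}$ be its residue modulo $2$, and define
\[
w_m=\delta_m\log_p\kappa,\qquad
P_m(z)=\prod_{\substack{0<u<pm,\ p\nmid u\\ u\equiv m\ (\mathrm{mod}\ 2)}}\Big(1+\frac{pz}u\Big),\qquad
W_m(z)=U_{\delta_m}(z)P_m(z).
\]
Both $\beta$ and $w_m$ lie in $p\Z_p$.

\begin{lemma}\label{lem_gamma}
The function $G$ is given on $\Z_p$ by a power series converging on $|t|_p\le R$, and $\|G\|_R\le1$. For every integer $m\ge0$ we have the identity of power series
\begin{equation}\label{G_local}
G(m+z)=G(m)\,e^{(\beta-w_m)z}\,W_m(z).
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge p$ we have $1+\log i/\log p\le2i/p$. By \eqref{zeta_val}, the coefficient of $x^i$ in \eqref{log_gamma} thus has valuation at least $-2i/p$ for every $i\ge1$. If $v_p(x)\ge4/p$, the series converges and all its terms have valuation at least $2/p>1/(p-1)$. Exponentiating gives the first assertion, together with $G(z)=e^{\beta z}U_0(z)$.

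If $z$ is an even positive integer, then \eqref{gamma_feq} shows that
\[
\Gamma_p\Big(\frac{pz}2\Big)\Gamma_p\Big(\frac{1+pz}2\Big)=\Gamma_p\Big(\frac12\Big)\prod_{0<u<pz,\ p\nmid u}\frac u2=\Gamma_p\Big(\frac12\Big)\kappa^{-z}\,\Gamma_p(pz).
\]
By continuity the outer terms agree for all $z\in\Z_p$. Hence
\[
\Gamma_p\Big(\frac{\delta_m+pz}2\Big)=\Gamma_p\Big(\frac{\delta_m}2\Big)e^{(\beta-w_m)z}U_{\delta_m}(z)
\]
for both values of $\delta_m$. Applying \eqref{gamma_feq} another $(pm-\delta_m)/2$ times gives \eqref{G_local} up to a constant factor, which is determined by setting $z=0$.
\end{proof}

\subsection{Binomial polynomials}

For integers $N\ge1$ and $j\ge0$, consider, as in \cite{Mat1993}, the polynomial of degree $j$
\[
\Delta_j(x)=\binom xN^{\lfloor j/N\rfloor}\binom x{j-N\lfloor j/N\rfloor}.
\]

\begin{lemma}\label{lem_Delta}
Let $n$ be an integer with $0\le n<N$. Then:
\begin{enumerate}
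\item[\textup{(1)}] $d_N^{\,i}\,[z^i]\Delta_j(n+z)\in\Z$ for all $i\ge0$;
\item[\textup{(2)}] $|\Delta_j(n+z)|\le4^{j+N}$ for all complex $z$ with $|z|\le1$;
\item[\textup{(3)}] $\|\Delta_j\|_1\le p^{j/(p-1)}$ and $\|\Delta_j\|_R\le p^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds for each factor $\binom xr$ with $r\le N$ by \cite[Lemma 15]{Zud2004}, and it is preserved under products. For (2), there are at most $j/N+1$ factors, and each is at most $\binom{N+r}r\le4^N$ in absolute value when $|x|\le N$. Property (3) follows from $v_p(r!)\le r/(p-1)$ and $Rp^{1/(p-1)}\le p$.
\end{proof}

\subsection{The lemmas of Siegel and Schwarz}

\begin{lemma}[{\cite[Ch.~2, Lemma 1]{Bak1975}}]\label{lem_Siegel}
A system of $n_1$ homogeneous linear equations in $n_2>n_1$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a non-zero integer solution whose entries have absolute value at most $(n_2A)^{n_1/(n_2-n_1)}$.
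\end{lemma}

\begin{lemma}\label{lem_Schwarz}
Let $B,s$ be positive integers and let $f$ converge on $|t|_p\le R$. Suppose that $|[z^a]f(m+z)|_p\le\theta$ for all integers $0\le m<B$ and $0\le a<s$. Then
\[
\|f\|_1\le\max\big\{R^{-sB}\|f\|_R,\ \theta B^sp^{sB/(p-1)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{m=0}^{B-1}(t-m)^s$ and $\Pi_m=\Pi/(t-m)^s$. Weierstrass division gives $f=\Pi g+r$ with $\deg r<sB$ and $\|g\|_R\le R^{-sB}\|f\|_R$. Thus $\|\Pi g\|_1\le R^{-sB}\|f\|_R$. Moreover $r=\sum_m\Pi_mr_m$, where $r_m$ is the Taylor polynomial of degree $<s$ of $f/\Pi_m$ at $m$. The first $s$ coefficients of
\[
\frac1{\Pi_m(m+z)}=\frac{\pm1}{\big(m!\,(B-1-m)!\big)^s}\prod_{m'\ne m}\Big(1+\frac z{m-m'}\Big)^{-s}
\]
have $p$-adic absolute value at most $B^sp^{sB/(p-1)}$. This bounds $\|r\|_1$ as required.
\end{proof}

\section{Auxiliary functions}\label{sec_aux}

Until the end of \S\ref{sec_proof}, we fix an integer $k\ge30$ and a prime $p$ such that
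\begin{equation}\label{p_large}
\log p\ge C_0k^8,
\end{equation}
where the absolute constant $C_0\ge1$ will be chosen in \S\ref{sec_proof}. We assume, for a contradiction, that
\begin{equation}\label{hyp}
\zeta_p(i)\in\Q\quad\text{for all odd $i$ with }3\le i\le\frac p2+\frac{10p}k.
\end{equation}
Set
\[
q=\Big\lfloor\frac p{k^4}\Big\rfloor,\qquad s=\Big\lceil\frac p2+\frac{5p}k\Big\rceil,\qquad h=5k^3q.
\]
Then $q\ge p/(2k^4)$, $k^2q<s<p$ and $s+h-2\le p/2+10p/k<p$. By \eqref{hyp}, the coefficients of $U_0$ and $U_1$ are rational up to degree $s+h-2$.

Let $\ell$ be another prime, and define
\begin{gather*}
N=k^2\ell,\qquad J=4k^3q\ell,\qquad M=\frac{4k^2q\ell}p,\\
\mathcal M=\{m\in2\Z: M/2\le m<M\},\qquad E=q\cdot\#\mathcal M.
\end{gather*}
The polynomials $\Delta_j$ are always taken with this value of $N$.

\emph{The prime $\ell$ is assumed to be sufficiently large in terms of $p$, $k$ and the rational numbers in \eqref{hyp}. With this understanding, the implied constants in \S\S\ref{sec_aux}--\ref{sec_proof} are absolute and independent of $C_0$.} In particular, any factor that grows at most polynomially in $\ell$ can be absorbed into $e^{O(pN)}$. Since $M/8\le\#\mathcal M\le M$, we have
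\begin{equation}\label{sizes}
M<\ell<N,\qquad J=kpM,\qquad 2J\le pN,\qquad \frac{pN}{8k^8}\le E\le pN.
\end{equation}

Let $\mathbf c=(c_{\alpha,n,b})$ be a vector of integers indexed by
\begin{equation}\label{columns}
0\le\alpha<E,\qquad0\le n<N,\qquad0\le b<h.
\end{equation}

\begin{definition}
For $T\in\Q[x]$ and $w\in p\Z_p$, define the power series in $t$
\[
\Phi_T(t,w)=\sum_{\alpha,n,b}c_{\alpha,n,b}\,[\eta^b]\Big(T(n+\eta)\,\Delta_\alpha(t+\eta)\,G(t+\eta)\,e^{-\beta\eta}\,e^{(n+\eta)w}\Big).
\]
\end{definition}

Thus $\Phi_T$ is obtained from $\Phi_1$ by applying the operator $T(\partial/\partial w)$.

\begin{lemma}\label{lem_Phi}
For $w,w'\in p\Z_p$ we have $\|\Phi_T(\cdot,w)\|_R\le p^E\|T\|_1$ and
\begin{equation}\label{translation}
\Phi_T(t,w)=\sum_{i=0}^\infty\frac{(w-w')^i}{i!}\,\Phi_{x^iT}(t,w').
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\Delta_\alpha G\|_R\le p^E$ by Lemmas \ref{lem_gamma} and \ref{lem_Delta}. As $R\ge1$, the same bound holds for each coefficient of $(\Delta_\alpha G)(t+\eta)$ with respect to $\eta$. The coefficients of $T(n+\eta)$ are bounded by $\|T\|_1$, and $e^{-\beta\eta}e^{(n+\eta)w}\in\Z_p[[\eta]]$. This proves the bound. For \eqref{translation}, expand $e^{(n+\eta)(w-w')}$. The resulting series converges because $|(w-w')^i/i!|_p\le p^{-i+i/(p-1)}$.
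\end{proof}

\section{Linear forms}\label{sec_forms}

We evaluate the auxiliary functions at the points $(t,w)=(m,w_m)$. Consider the triples of integers
\begin{equation}\label{rows}
0\le m<M,\qquad0\le a<s,\qquad0\le j<2J.
\end{equation}

\begin{definition}
Let $A$ be the matrix with rows \eqref{rows}, columns \eqref{columns} and entries
\begin{equation}\label{def_A}
A^{m,a,j}_{\alpha,n,b}=\kappa^{n\delta_m}\,[\eps^a\eta^b]\Big(\Delta_j(n+\eta)\,\Delta_\alpha(m+\eps+\eta)\,W_m(\eps+\eta)\Big).
\end{equation}
Its rows define the linear forms
\[
S_{m,a,j}=\sum_{\alpha,n,b}A^{m,a,j}_{\alpha,n,b}\,c_{\alpha,n,b}.
\]
\end{definition}

\begin{lemma}\label{lem_forms}
The matrix $A$ has rational entries. For $0\le m<M$ and $0\le j<2J$ we have
\[
\Phi_{\Delta_j}(m+\eps,w_m)\equiv G(m)e^{(\beta-w_m)\eps}\sum_{a=0}^{s-1}S_{m,a,j}\,\eps^a\pmod{\eps^s},
\]
and the factor $G(m)e^{(\beta-w_m)\eps}$ is a unit of $\Z_p[[\eps]]$.
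\end{lemma}

\begin{proof}
Only the coefficients of $W_m$ of degree at most $s+h-2$ occur in \eqref{def_A}, and they are rational. By \eqref{G_local},
\[
G(m+\eps+\eta)\,e^{-\beta\eta}\,e^{(n+\eta)w_m}=G(m)e^{(\beta-w_m)\eps}\cdot\kappa^{n\delta_m}W_m(\eps+\eta),
\]
which gives the congruence. Finally, $G(m)\in\Z_p^\times$ and $\beta-w_m\in p\Z_p$.
\end{proof}

\section{Arithmetic and Archimedean properties}\label{sec_arith}

\begin{lemma}\label{lem_height}
For each integer $0\le m<M$ there is a positive integer $D_m\le p^{pm/2}e^{O(pN)}$ such that $D_mA^{m,a,j}_{\alpha,n,b}\in\Z$ for all $a,j,\alpha,n,b$.
\end{lemma}

\begin{proof}
An entry \eqref{def_A} is an integral linear combination of products of Taylor coefficients of $\Delta_j$, $\Delta_\alpha$, $U_{\delta_m}$ and $P_m$, of total order $a+b<p$. By Lemma \ref{lem_Delta}(1), the integer $d_N^{\,p}=e^{O(pN)}$ clears the denominators coming from the first two factors. Those coming from $U_{\delta_m}$ do not depend on $\ell$.

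Let $D$ be the least common denominator of the coefficients of $P_m$ of degree less than $p$, and let $\varpi$ be a prime. These coefficients are integral combinations of products of fewer than $p$ fractions $1/u$ with distinct $u<pm\le pN$. So $v_\varpi(D)\log\varpi\le p\log(pN)$, and $v_\varpi(D)=0$ if $\varpi>pN$. If $\varpi>N$, then $\varpi^2>pN$. In that case $v_\varpi(D)$ is at most the number of positive multiples of $\varpi$ below $pm$ with a given parity, which is at most $pm/(2\varpi)+1$. The estimates of Chebyshev and Mertens now give
\[
\log D\le\sum_{\varpi\le N}p\log(pN)+\sum_{N<\varpi\le pN}\Big(\frac{pm}{2\varpi}+1\Big)\log\varpi\le\frac{pm}2\log p+O(pN).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_arch}
Every entry of $A$ has absolute value at most $e^{O(pN)}$.
\end{lemma}

\begin{proof}
In \eqref{def_A}, replace $U_{\delta_m}$ by its truncation in degree $s+h-2$, a rational polynomial independent of $\ell$. Apply Cauchy's inequality on $|\eps|=|\eta|=1/2$. We have $\kappa^n\le2^{pN}$, and the two binomial polynomials are at most $e^{O(pN)}$ by Lemma \ref{lem_Delta}(2) and \eqref{sizes}. Finally, $|P_m(z)|\le\exp\big(p(1+\log(pN))\big)$ for $|z|\le1$.
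\end{proof}

\section{$p$-adic norm}\label{sec_padic}

In the next lemma the even and the odd integers $m$ both contribute to the gain $p^{-sX}$, although they are paired with different values of $w$.

\begin{lemma}\label{lem_padic}
Let $0<X\le M$ be real and let $Y\le2J$ be an integer. Suppose that $S_{m,a,j}=0$ for all triples \eqref{rows} with $m<X$ and $j<Y$. Then
\[
|S_{m,a,j}|_p\le p^{E-sX}e^{O(pN)}
\]
for all triples \eqref{rows} with $j<Y-s\lceil X\rceil$.
\end{lemma}

\begin{proof}
Put $B=\lceil X\rceil$ and $H=p^{E+2J/(p-1)}$. Fix $j<Y-sB$ and $w\in p\Z_p$, and let $f(t)=\Phi_{\Delta_j}(t,w)$. By Lemmas \ref{lem_Phi} and \ref{lem_Delta}(3), we have $\|\Phi_{x^i\Delta_j}(\cdot,w')\|_R\le H$ for all $i\ge0$ and $w'\in p\Z_p$. In particular $\|f\|_R\le H$.

Let $0\le m'<B$. The polynomials $\Delta_0,\ldots,\Delta_{Y-1}$ span the polynomials of degree less than $Y$. So the hypothesis and Lemma \ref{lem_forms} give
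\[
\Phi_T(m'+\eps,w_{m'})\equiv0\pmod{\eps^s}\quad\text{whenever }\deg T<Y.
\]
Use \eqref{translation} with $T=\Delta_j$, $t=m'+\eps$ and $w'=w_{m'}$. The terms with $i<sB$ vanish modulo $\eps^s$, and therefore
\[
|[\eps^a]f(m'+\eps)|_p\le Hp^{-sB+sB/(p-1)}\qquad(0\le a<s).
\]
Since $2/(p-1)\le4/p$, Lemma \ref{lem_Schwarz} yields
\[
\|f\|_1\le HB^sp^{-sB+4sB/p}\le p^{E-sX}e^{O(pN)}.
\]
In the last step we used $s<p$, $B\le N$ and $2J\le pN$. The same bound holds for the Taylor coefficients of $f$ at any integer $m$. Take $w=w_m$ and apply Lemma \ref{lem_forms} once more.
\end{proof}

\section{Non-vanishing}\label{sec_zero}

We need a lower bound for the rank of $A$. After reduction modulo $\ell$, it will come from the following matrices, which do not depend on $\ell$.

\begin{lemma}\label{lem_block}
Let $\mu$ be an integer with $k^2q\le\mu<2k^2q$, and put $g_\mu(z)=\prod_{i=1}^\mu\big(1+\frac{pz}{2i}\big)$. Let $\mathcal B_\mu$ be the matrix with entries
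\[
[\eps^a\eta^b]\Big((\nu+\eta)^j(\eps+\eta)^\alpha g_\mu(\eps+\eta)\Big),
\]
with rows indexed by $0\le a<k^2q$, $0\le j<4k^3q$, and columns indexed by $0\le\alpha<q$, $0\le\nu<k^2$, $0\le b<h$. The rows of $\mathcal B_\mu$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
We first show that the $k^2q$ polynomials
\[
f_{\alpha,\nu}(x)=(x-\nu)^\alpha g_\mu(x-\nu)\qquad(0\le\alpha<q,\ 0\le\nu<k^2)
\]
are linearly independent. In the variable $y=px/2$, we have $g_\mu(x-\nu)=(y-p\nu/2+1)_\mu/\mu!$. Put $Z(y)=(y+1)_{\mu+q-1}$. For $0\le i<q$, the polynomial $Z(y-p\nu/2-i)$ is divisible by $g_\mu(x-\nu)$ with a quotient of degree $q-1$, so it lies in the span of the $f_{\alpha,\nu}$. The $k^2q$ shifts $p\nu/2+i$ are distinct because $q<p/2$, and their number is at most $\deg Z+1$. By Taylor's formula and Vandermonde's determinant, these translates of $Z$ are linearly independent. This proves the claim.

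An entry of $\mathcal B_\mu$ is the $b$-th Taylor coefficient of $x^jf_{\alpha,\nu}^{(a)}(x)/a!$ at $x=\nu$. A linear relation among the rows thus amounts to polynomials $\rho_a(x)$ of degree less than $4k^3q$ such that
\[
\sum_{a=0}^{k^2q-1}\rho_a(x)f^{(a)}_{\alpha,\nu}(x)\equiv0\pmod{(x-\nu)^h}\qquad\text{for all }\alpha,\nu.
\]
The left side has degree less than $4k^3q+q+2k^2q\le h$, so it vanishes identically. The Wronskian of the $f_{\alpha,\nu}$ is non-zero by the claim. Hence all $\rho_a$ are zero.
\end{proof}

\begin{lemma}\label{lem_rank}
The $k^2EJ$ rows of $A$ with $m\in\mathcal M$, $a<k^2q$ and $j<J$ are linearly independent.
\end{lemma}

\begin{proof}
In these rows $\delta_m=0$. The expression \eqref{def_A} is linear in $\Delta_\alpha$ and in $\Delta_j$. The rank is therefore unchanged if we replace $(\Delta_\alpha)_{\alpha<E}$ and $(\Delta_j)_{j<J}$ by other bases of the polynomials of degree less than $E$ and $J$, respectively. We choose
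\begin{align*}
Q_{m',\alpha}(t)&=\Big(\frac{t-m'}\ell\Big)^\alpha\prod_{m''\in\mathcal M\setminus\{m'\}}(t-m'')^q&&(m'\in\mathcal M,\ 0\le\alpha<q),\\
T_{r,j}(x)&=\Big(\frac{x-r}\ell\Big)^j\prod_{0\le r''<\ell,\ r''\ne r}(x-r'')^{4k^3q}&&(0\le r<\ell,\ 0\le j<4k^3q),
\end{align*}
which are bases by the Chinese remainder theorem. Write $n=r'+\ell\nu$ with $0\le r'<\ell$ and $0\le\nu<k^2$. Multiply the rows by $\ell^a$ and the columns by $\ell^b$. With $z=\eps+\eta$, the entry in row $(m,a,r,j)$ and column $(m',\alpha,r',\nu,b)$ becomes
\[
[\eps^a\eta^b]\Big(T_{r,j}\big(r'+\ell(\nu+\eta)\big)\,Q_{m',\alpha}(m+\ell z)\,W_m(\ell z)\Big).
\]
We truncate $W_m$ in degree $s+h-2$ and reduce the three factors modulo $\ell$. All three have $\ell$-integral coefficients, as the following description shows.

The first factor reduces to $0$ if $r'\ne r$. If $r'=r$, it reduces to $(\nu+\eta)^j$ times a non-zero constant depending only on $r$. The elements of $\mathcal M$ are distinct modulo $\ell$ because $M<\ell$. So the second factor reduces to $0$ if $m'\ne m$, and to $z^\alpha$ times a non-zero constant depending only on $m$ if $m'=m$.

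For the third factor, $U_0(\ell z)$ reduces to $1$. So does each factor $1+p\ell z/u$ of $P_m(\ell z)$ with $\ell\nmid u$. Put $\mu(m)=\lfloor pm/(2\ell)\rfloor$. Since $m\in\mathcal M$, we have $\ell\nmid pm$ and $k^2q\le\mu(m)<2k^2q<p$. The remaining factors of $P_m(\ell z)$ are thus exactly those with $u=2i\ell$ and $1\le i\le\mu(m)$. Hence $W_m(\ell z)\equiv g_{\mu(m)}(z)$.

Modulo $\ell$, the matrix is therefore block diagonal, with blocks indexed by $(m,r)$, and each block is a non-zero multiple of the reduction of $\mathcal B_{\mu(m)}$. The matrices $\mathcal B_\mu$ are finite in number and independent of $\ell$. By Lemma \ref{lem_block}, their rows remain linearly independent modulo every sufficiently large prime $\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We show that \eqref{hyp} is impossible if the constant $C_0$ in \eqref{p_large} is large enough.

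By Lemma \ref{lem_rank}, there is a set $\mathcal C$ of $k^2EJ$ columns that forms an invertible square matrix with the rows of that lemma. We consider only vectors $\mathbf c$ supported on $\mathcal C$.

Put $X_0=kE/p$. Then $X_0\le kqM/p<M$, and $X_0\to\infty$ as $\ell\to\infty$. Since $s<p$, we have $s\lceil X\rceil\le pX$ for all $X\ge X_0$. Consider the system
\[
D_mS_{m,a,j}=0\qquad(0\le m<X_0,\quad0\le a<s,\quad0\le j<2J).
\]
It has $k^2EJ$ unknowns and at most $2JpX_0=2kEJ$ equations. By Lemmas \ref{lem_height} and \ref{lem_arch}, its coefficients are integers of absolute value at most $p^{kE/2}e^{O(pN)}$. As $2/(k-2)\le4/k$, Lemma \ref{lem_Siegel} provides a solution $\mathbf c\ne0$ with
\begin{equation}\label{size_c}
\max|c_{\alpha,n,b}|\le p^{2E}e^{O(pN)}.
\end{equation}

For this $\mathbf c$, let $\mathcal V(X,Y)$ be the statement that $S_{m,a,j}=0$ for all triples \eqref{rows} with $m<X$ and $j<Y$. Thus $\mathcal V(X_0,2J)$ holds. We claim that, for $X_0\le X<M$ and integers $Y\le2J$,
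\begin{equation}\label{step}
\mathcal V(X,Y)\ \Longrightarrow\ \mathcal V\big((1+2/k)X,\ Y-s\lceil X\rceil\big).
\end{equation}
Suppose that $\mathcal V(X,Y)$ holds, but that $S=S_{m,a,j}\ne0$ for a triple with $m<(1+2/k)X$ and $j<Y-s\lceil X\rceil$. Then $D_mS$ is a non-zero integer. By \eqref{size_c} and Lemmas \ref{lem_height}, \ref{lem_arch} and \ref{lem_padic},
\[
1\le|D_mS|\cdot|S|_p\le p^{3E+pm/2-sX}e^{C_1pN}
\]
with an absolute constant $C_1\ge1$. Choose $C_0=8C_1$. Then \eqref{sizes} and \eqref{p_large} give $C_1pN\le8C_1k^8E\le E\log p$, so $sX\le4E+pm/2$. On the other hand, $E\le pX/k$, and so
\[
4E+\frac{pm}2<\frac{4pX}k+\frac{pX}2+\frac{pX}k\le sX.
\]
This contradiction proves \eqref{step}.

Apply \eqref{step} successively with $X=X_i=(1+2/k)^iX_0$, as long as $X_i<M$. The total decrease of $Y$ is at most
\[
\sum_{X_i<M}pX_i\le pM\Big(1+\frac k2\Big)\le kpM=J.
\]
Hence $\mathcal V(M,J)$ holds. In particular, $\mathbf c$ is annihilated by the rows of Lemma \ref{lem_rank}. By the choice of $\mathcal C$ this forces $\mathbf c=0$, a contradiction.

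Thus \eqref{hyp} fails whenever $k\ge30$ and $\log p\ge C_0k^8$. Taking $k=\lfloor(C_0^{-1}\log p)^{1/8}\rfloor$ proves the theorem for all sufficiently large $p$. After enlarging $C$, the finitely many remaining primes are covered by the theorem of Lai, Lupu and Sprang.
\end{proof}

\section{An explicit bound for every prime}\label{sec_explicit}

This section uses only \eqref{gamma_feq}--\eqref{zeta_val}, and its notation is independent of \S\S\ref{sec_aux}--\ref{sec_proof}. Fix $p\ge5$ and $2\le\tau\le p/2$, and assume that $\zeta_p(3),\ldots,\zeta_p(2\tau-1)$ are rational. Implied constants may now depend on these data. The series
\[
F(x)=\sum_{i\ge3\text{ odd}}\zeta_p(i)x^{i-1}
\]
converges for $|x|_p<1$ and equals $\lambda_0-\Gamma_p'(x)/\Gamma_p(x)$ on $p\Z_p$. Since $F$ is even, \eqref{gamma_feq} gives
\begin{equation}\label{F_local}
F_m(z):=F(pm+z)=F(z)-\sum_{0<u<p|m|,\ p\nmid u}\frac1{u\pm z}\qquad(m\in\Z),
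\end{equation}
where $\pm$ is the sign of $m$.

Let $x_1,x_2,\ldots$ be the sequence $0,p,-p,2p,-2p,\ldots$ with each term repeated $\tau$ times. Write
\[
\Pi_n(x)=\prod_{i=1}^n(x-x_i)=\prod_{|m|\le K}(x-pm)^{\tau_m},
\]
where $K=n/(2\tau)+O(1)$, $\tau_m=\tau$ for $|m|<K$, and $0\le\tau_{\pm K}\le\tau$. For a polynomial $Q$ put
\[
\mathcal L_n(Q)=\sum_{|m|\le K}\Res_{x=pm}\frac{Q(x)F(x)}{\Pi_n(x)^2},
\]
and define
\[
V_n=\prod_{-K\le m<m'\le K}(pm'-pm)^{\tau_m\tau_{m'}},\qquad
\mathcal H_n=V_n^2\det\big(\mathcal L_n(x^{i+j})\big)_{0\le i,j<n}.
\]

\begin{lemma}\label{lem_Kronecker}
We have $\mathcal H_n\ne0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose not. For each large $n$ there is then a non-zero polynomial $Q_n$ of degree less than $n$ with $\mathcal L_n(x^iQ_n)=0$ for $0\le i<n$. Let $P_n$ be the polynomial of degree less than $2n$ that is congruent to $Q_nF$ modulo $\Pi_n^2$. The conditions say that $P_n/\Pi_n^2=O(x^{-n-1})$ at infinity, so $\deg P_n<n$.

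The polynomial $P_nQ_{n+1}-P_{n+1}Q_n$ has degree less than $2n$ and is divisible by $\Pi_n^2$, so it is zero. Hence $P_n/Q_n=P/Q$ is independent of $n$. From $Q_n(QF-P)=Q(Q_nF-P_n)$ we see that $QF-P$ has more than $n$ zeros in $p\Z_p$, counted with multiplicity. As $n$ is arbitrary, $F=P/Q$. The residues of $F(x+p)-F(x)$ at the points of $-1+p\Z$ would then add up to $0$. By \eqref{F_local} they add up to $-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_H_p}
We have $v_p(\mathcal H_n)\ge4\tau^2K^2\,p/(p-1)-O(K\log K)$.
\end{lemma}

\begin{proof}
The sum of the finite residues of $x^r/\Pi_n^2$ is zero if $r<2n-1$, and it lies in $p^{r+1-2n}\Z$ otherwise. Together with \eqref{zeta_val}, this gives $v_p(\mathcal L_n(x^i))\ge-O(\log n)$ uniformly in $i$. It remains to note that
\[
v_p(V_n)=\tau^2\sum_{d=1}^{2K}\big(d+v_p(d!)\big)+O(K)=2\tau^2K^2\frac p{p-1}+O(K\log K).\qedhere
\]
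\end{proof}

\begin{lemma}\label{lem_H_other}
The number $\mathcal H_n$ is rational. Let $\Sigma$ be the left side of \eqref{condition}. If $\mathcal H_n\ne0$, then
\[
\log|\mathcal H_n|+\sum_{\ell\ne p}\log|\mathcal H_n|_\ell\le2\Sigma K^2+o(K^2),
\]
where $\ell$ runs over the primes.
\end{lemma}

\begin{proof}
Consider the $n$ polynomials $\Pi_n(x)/(x-pm)^{i+1}$ with $0\le i<\tau_m$. The matrix of their first $\tau_m$ Taylor coefficients at the points $pm$ is block diagonal, with determinant $\pm V_n^2$. The corresponding matrix for $1,x,\ldots,x^{n-1}$ is a confluent Vandermonde matrix, with determinant $\pm V_n$. These polynomials therefore form a basis of determinant $\pm V_n$ with respect to the monomials. So $\mathcal H_n$ is the determinant of the form $(Q,Q')\mapsto\mathcal L_n(QQ')$ in this basis. By the residue formula for divided differences, its entries are
\[
[z^iy^{i'}]\,L_{m,m'}(z,y)\quad(i<\tau_m,\ i'<\tau_{m'}),\qquad L_{m,m'}(z,y)=\frac{F_m(z)-F_{m'}(y)}{p(m-m')+z-y}.
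\]
They involve the coefficients of $F$ only up to degree $2\tau-1$, so they are rational. By \eqref{F_local}, each entry has absolute value $K^{O(1)}$, uniformly at all places of $\Q$. The Archimedean place and the primes $\ell\le\sqrt{pK}$ thus contribute at most $O(K^{3/2}\log K)$.

Let $\ell>\sqrt{pK}$, with $K$ so large that $\ell$ divides neither $p$ nor the denominators of $\zeta_p(3),\ldots,\zeta_p(2\tau-1)$. In $\Q_\ell[z]/(z^{\tau_m})$, consider the lattices
\[
\mathcal O_m=\Z_\ell[z]/(z^{\tau_m})\ \subseteq\ \mathcal O_m^+=\bigoplus_{i<\tau_m}\ell^{-i-1}\Z_\ell\,z^i.
\]
If $\ell\le K+|m|$, put $\Omega_m=\mathcal O_m^+$. Otherwise let $\Omega_m$ be the $\Z_\ell$-span of $\mathcal O_m$ and of those terms $1/(u\pm z)$ in \eqref{F_local} for which $\ell\mid u$. There are at most $p|m|/\ell$ such terms, and they lie in $\mathcal O_m^+$ because $u<\ell^2$. In both cases $\Omega_m$ contains $1$ and the truncation of $F_m$, and it is stable under multiplication by $z$.

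We claim that the truncation of $L_{m,m'}$ lies in $\Omega_m\otimes\Omega_{m'}$. If $\ell\nmid m-m'$, this holds because the denominator of $L_{m,m'}$ is a unit of $\mathcal O_m\otimes\mathcal O_{m'}$. If $m=m'$, it holds because the divided difference of $1/(u\pm z)$ is $\mp1/((u\pm z)(u\pm y))$. In the remaining case $v_\ell(m-m')=1$, and $\ell\le|m-m'|$ forces $\Omega_m=\mathcal O_m^+$ and $\Omega_{m'}=\mathcal O_{m'}^+$. The claim then follows since the relevant coefficients of $\ell^2L_{m,m'}(\ell z,\ell y)$ are $\ell$-integral.

Writing the matrix in bases of the lattices $\Omega_m$, we obtain
\[
v_\ell(\mathcal H_n)\ge-2\sum_{|m|\le K}\operatorname{length}(\Omega_m/\mathcal O_m).
\]
A subgroup of $\mathcal O_m^+/\mathcal O_m\cong\bigoplus_{i=1}^{\tau_m}\Z/\ell^i\Z$ with $\mu$ generators has length at most $\sum_{j=1}^{\min(\mu,\tau)}(\tau+1-j)$. Hence the length of $\Omega_m/\mathcal O_m$ is at most the sum of $\tau+1-j$ over those $1\le j\le\tau$ for which $\ell\le\max\{K+|m|,\,p|m|/j\}$. By the prime number theorem, the primes $\ell>\sqrt{pK}$ contribute at most
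\[
4K^2\sum_{j=1}^\tau(\tau+1-j)\int_0^1\max\Big\{1+t,\frac{pt}j\Big\}\,\mathrm dt+o(K^2).
\]
Since $p/j\ge2$, the integral equals $\frac12\big(\frac pj+\frac j{p-j}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit_thm}]
Suppose that $\zeta_p(3),\ldots,\zeta_p(2\tau-1)$ are rational. By Lemma \ref{lem_Kronecker}, we may let $n\to\infty$ through values with $\mathcal H_n\ne0$. The product formula and Lemmas \ref{lem_H_p} and \ref{lem_H_other} give
\[
0\le2K^2\Big(\Sigma-2\tau^2\,\frac{p\log p}{p-1}\Big)+o(K^2),
\]
which contradicts \eqref{condition}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p\le17$ the assertion can be read off from Table \ref{table}. Let $p\ge19$, and let $\tau$ be the least integer with $2\tau\ge p-p/\log p+1$. Then $2\tau-1<p-p/\log p+2$, so it suffices to check \eqref{condition}.

Put $T=\tau+1$. Since $p/\log p>6$, we have $2T<p-1$ and hence $T+1\le(p-1)/2$. Using $j/(p-j)\le2j/p$ and $\sum_{j\le T}1/j<\log(T+1)+\gamma$, we find
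\begin{align*}
\Sigma&\le pT\bigg(\sum_{j=1}^T\frac1j-1\bigg)+\frac{T^3}{3p}\\
&<pT\Big(\log p-\frac1p-\log2+\gamma-1+\frac1{12}\Big)<pT\Big(\log p-\frac p{p-1}\Big).
\end{align*}
The last step holds because $\log2-\gamma-1/12>0.03>1/(p(p-1))$. On the other hand, $2\tau^2>2(\tau-1)T\ge(p-1-p/\log p)T$. The right side of \eqref{condition} therefore exceeds $pT(\log p-p/(p-1))$, as required.
\end{proof}

\end{document}
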